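\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Strongly regular graphs of Latin square type\\ beyond prime power orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A net of order $n$ and degree $t$ has a strongly regular point graph on $n^2$ vertices.
When $n$ is not a prime power, the known infinite families with such parameters come, up to complementation, from nets of small degree, or have $t$ within a bounded distance of $n/2$.
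We construct families of neither kind.
For every positive integer $u$, every prime $p$ and every integer $c$, there are strongly regular graphs with Latin square parameters $n=up^a$ and $t=n/p^b+c$, for all large $b$ and all $a$ large in terms of $b$.
Thus the degree can be linear in $n$, whatever the other prime factors of $n$ are.
We also obtain negative Latin square graphs whose order has any prescribed odd part and whose parameters are not of Hadamard type, and amorphic association schemes with arbitrarily many classes of positive density.
\end{abstract}

\section{Introduction}

The basic question about strongly regular graphs is which parameter sets occur; see \cite{BVM}.
Two large families of feasible parameter sets are
\begin{equation}\label{eq:par}
\bigl(n^2,\ t(n-\eps),\ \eps n+t^2-3\eps t,\ t(t-\eps)\bigr),\qquad \eps\in\{1,-1\}.
\end{equation}
For $\eps=1$ these are the \emph{Latin square parameters} $L_t(n)$.
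They belong to the point graph of a net of order $n$ and degree $t$, and any graph having them is called a pseudo-net graph \cite{Bruck}.
For $\eps=-1$ they are the \emph{negative Latin square parameters} $NL_t(n)$ of Mesner \cite{Mesner}.
We call $n$ the \emph{order} and $t$ the \emph{index}.

If $n$ is a prime power, the affine plane realizes $L_t(n)$ for every $t$.
For other orders, the infinite families that we know of come, up to complementation, from two sources.
The first is nets, which need $t-2$ mutually orthogonal Latin squares.
The general lower bound of \cite{Beth} provides $n^{1/14.8}$ such squares, and no infinite family of non-prime-power orders is known to admit linearly many.
The second consists of Hadamard and Paley type constructions, in which $t$ stays within a bounded distance of $n/2$; see \cite{GS,Pas,Pol} and \cite[Chapter~8]{BVM}.
This paper asks whether the range in between really depends on $n$ being a prime power.
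Our main result shows that any cofactor can be tolerated.

\begin{thm}\label{thm:main}
Let $u\ge1$ and $c$ be integers, and let $p$ be a prime.
For every sufficiently large $b$, and every $a$ that is sufficiently large in terms of $b$, there is a strongly regular graph with parameters $L_t(n)$, where
\[
n=up^a\qquad\text{and}\qquad t=\frac{n}{p^b}+c .
\]
\end{thm}

For fixed $b$ the index is a fixed positive fraction of the order, up to the freely chosen offset $c$.
Consequently there is no congruence condition on $n$ and $t$ for pseudo-net graphs of linear index (Corollary~\ref{cor:congruence}).
The dependence on $u$ is polynomial (Corollary~\ref{cor:quant}).
A concrete case is $n=2p^a$ and $t=n/p+c$ with $-2\le c\le1$, for any odd prime $p$ and large $a$.
This includes infinitely many orders for which no projective plane exists.

The same construction applies to negative Latin square parameters, for which there is no analogue of a net.

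\begin{thm}\label{thm:negative}
Let $g\ge2$ be the order of a Hadamard matrix, and let $q\ge(2g)^{34}$ be a power of $2$.
Put $n=2gq$ and $t=n/2-g$.
Then there are strongly regular graphs with parameters $NL_t(n)$ and $L_t(n)$.
In particular, for every odd $u$ there are graphs with parameters $NL_t(n)$ in which $n$ has odd part $u$ and $n/2-t$ is arbitrarily large.
\end{thm}

The idea of the construction is as follows.
Take a set $X$ of $h^2$ points and an affine plane of order $q$.
The vertices are the pairs consisting of a point of $X$ and a point of the plane.
Each of the $q+1$ directions of the plane receives its own copy of a small graph of Latin square type on $X$.
One further graph, the \emph{base}, is placed on each fibre over a point of the plane.
The result is strongly regular provided that the $q+1$ copies cover the pairs of $X$ almost uniformly, with the excess being exactly the base.
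A partition of the pairs of $X$ into such graphs would be close to a plane of order $h$, and is usually unavailable.
A multiple cover, however, is a design with large index, and it exists as soon as $q$ is large.

Our starting point was the work of van Dam, Ge and Koolen \cite{DGK}.
They change the traces of the lines of a net on a subplane, keeping the spectrum of a clique extension and changing its coherent structure.
They also observe that prime powers enter their construction only through the ingredients.
Here we change the trace on each fibre instead, which moves the spectrum and keeps the graph strongly regular.
We do not address the questions on coherent rank at the end of \cite{DGK}.

Sums of Kronecker products of the kind used below appear in product constructions for partial difference sets and amorphic schemes \cite{PDS,vDM}, where both factors are partitioned.
Affine geometries are also used as building blocks in the constructions of Wallis, Fon-Der-Flaass and Muzychuk \cite{Wallis,FDF,Muz}.
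Our covering argument uses the signed designs of Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson}.
A general lattice theory is in \cite{WW}, and probabilistic existence results with polynomial bounds are in \cite{KLP}.
What appears to be new is the use of a multiple cover in the product, together with a base whose index differs from that of the covering graphs.

Section~\ref{sec:prelim} fixes notation and lists the ingredients.
Section~\ref{sec:cover} proves the covering result.
Section~\ref{sec:lift} defines the lifted graphs and computes their spectra.
Section~\ref{sec:appl} derives the theorems above, together with a version for amorphic association schemes.
Section~\ref{sec:concl} describes the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs of Latin square type}
Graphs are finite and simple.
We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector.
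If $M$ is a square matrix indexed by a set $X$ and $\pi$ is a permutation of $X$, then $M^\pi$ is defined by $M^\pi_{\pi(x)\pi(y)}=M_{xy}$.

Let $\eps\in\{1,-1\}$.
A graph has \emph{type $L^\eps_t(n)$} if it has $n^2$ vertices, is regular of degree $t(n-\eps)$, and each eigenvalue of its adjacency matrix $A$ on $\one^\perp$ is $\eps(n-t)$ or $-\eps t$.
In that case
\[
\bigl(A-\eps(n-t)I\bigr)(A+\eps tI)=t(t-\eps)J .
\]
So the graph is empty if $t=0$, complete if $t=n+\eps$, and otherwise strongly regular with parameters \eqref{eq:par}.
Here we allow imprimitive strongly regular graphs.
The complement of a graph of type $L^\eps_t(n)$ has type $L^\eps_{n+\eps-t}(n)$.

An \emph{$\eps$-system} of order $n$ and index $(t_1,\dots,t_d)$ is a sequence $(G_1,\dots,G_d)$ of pairwise edge-disjoint graphs on a common vertex set, where $G_i$ has type $L^\eps_{t_i}(n)$.
An association scheme is \emph{amorphic} if every fusion of its non-trivial classes is again an association scheme.
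The next lemma is known \cite{vD03,vDM}; we include the short proof.

\begin{lem}\label{lem:amorphic}
Let $(G_1,\dots,G_d)$ be a $1$-system of order $n$ with all $t_i\ge1$ and $\sum t_i\le n$.
Then $G_1,\dots,G_d$ and the complement of their union are the classes of an amorphic association scheme.
\end{lem}

\begin{proof}
A graph on $n^2$ vertices with adjacency matrix $A$ has type $L^1_t(n)$ if and only if
\[
P=\frac1n\Bigl(A+t\bigl(I-\tfrac1nJ\bigr)\Bigr)
\]
is an orthogonal projection with $P\one=0$.
Let $P_i$ be the projection of $G_i$.
For $i\ne j$ the graphs are edge-disjoint, so
\[
n^2\tr(P_iP_j)=-2t_it_jn(n-1)+2t_it_jn(n-1)=0,
\]
and hence $P_iP_j=0$.
Therefore every union of the $G_i$ has Latin square type, and so does its complement.
It follows that every fusion of the $d+1$ graphs is a $1$-system that covers all pairs.
For such a system, the span of $I$ and the adjacency matrices equals the span of $I$, $J$ and the mutually orthogonal projections.
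This span is closed under multiplication.
\end{proof}

\subsection{Nets}
A \emph{net} of order $h$ and degree $m$ consists of $m$ partitions, called parallel classes, of a set of $h^2$ points into lines of size $h$, such that lines from different classes meet in exactly one point.
Any $m'$ of the classes define a graph of type $L^1_{m'}(h)$.
So disjoint sets of classes define a $1$-system.
Let $\nu(h)$ be the largest degree of a net of order $h$.
Then $\nu(h)\ge3$ for $h\ge2$, and we use the following bound.

\begin{thm}[{\cite{CES,Beth}}]\label{thm:mols}
There is a constant $h_0\ge1$ such that $\nu(h)\ge h^{1/15}$ for all $h\ge h_0$.
\end{thm}

\subsection{Hadamard matrices}

\begin{lem}[{cf.\ \cite{GS}}]\label{lem:hadamard}
If there is a Hadamard matrix of order $g$, then graphs of type $L^\eps_{g}(2g)$ and $L^\eps_{g+\eps}(2g)$ exist for both signs $\eps$.
\end{lem}

\begin{proof}
Let $H$ be a Hadamard matrix of order $g$, and put $M_{(a,x),(b,y)}=H_{ax}H_{ay}H_{bx}H_{by}$.
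Then $M$ is symmetric with unit diagonal, $M^2=g^2I$ and $M\one=g\one$.
Define two matrices of order $4$ by $K_{-1}=2I-J$ and $K_1=J-2\Pi$, where $\Pi$ is the matrix of a fixed-point-free involution.
Both are symmetric $\pm1$ matrices with unit diagonal, and $K_\eps^2=4I$ and $K_\eps\one=2\eps\one$.
Hence $\frac12(J-M\otimes K_\eps)$ is the adjacency matrix of a graph of degree $g(2g-\eps)$ whose eigenvalues on $\one^\perp$ are $\pm g$.
This graph and its complement have the required types.
\end{proof}

\begin{thm}[{\cite{Seb}}]\label{thm:seberry}
For every odd $u$ there is a Hadamard matrix of order $2^ku$ for all sufficiently large $k$.
\end{thm}

\subsection{Affine planes}\label{sec:plane}
Let $\Omega$ be the point set of an affine plane of order $q$, and number its parallel classes $0,1,\dots,q$.
Let $R_\ell$ be the adjacency matrix of the graph joining two distinct points on a common line of class $\ell$.
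Then $I+\sum_\ell R_\ell=J$.
Let $U_\ell$ be the space of real functions on $\Omega$ that are constant on the lines of class $\ell$ and have sum zero.
Then
\[
\mathbb R^\Omega=\langle\one\rangle\oplus U_0\oplus\dots\oplus U_q .
\]
The matrix $R_\ell$ acts as $q-1$ on $\langle\one\rangle\oplus U_\ell$, and as $-1$ on $U_{\ell'}$ for $\ell'\ne\ell$.

\section{Multiple covers}\label{sec:cover}

Let $X$ be a set of $N$ points.
A \emph{quadruple} is an ordered $4$-tuple $Q=(x,y,z,w)$ of distinct points of $X$.
Let $C_Q$ be the symmetric matrix with entries $1$ on the pairs $\{x,z\}$ and $\{y,w\}$, entries $-1$ on the pairs $\{x,w\}$ and $\{y,z\}$, and zeros elsewhere.
Interchanging $x$ and $y$ changes the sign of $C_Q$.

\subsection{Alternating quadrangles}

\begin{lem}\label{lem:quadrangles}
Let $N\ge4$.
Let $E$ be a symmetric integer matrix indexed by $X$, with zero diagonal, zero row sums and entries of absolute value at most $D$.
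Then $E=\sum_Qc_QC_Q$ for some integers $c_Q$ with $0\le c_Q\le ND$.
\end{lem}

\begin{proof}
Take $X=\{1,\dots,N\}$ and put
\[
E'=E-\sum_{3\le x<y}E_{xy}\,C_{(x,1,y,2)} .
\]
Then $E'$ has zero row sums and vanishes on the pairs inside $\{3,\dots,N\}$.
For $x\ge3$ put $w_x=E'_{x1}=-E'_{x2}$, and note that $|w_x|\le ND$.
Rows $1$ and $2$ give $E'_{12}\pm\sum_xw_x=0$, so $E'_{12}=0$ and $\sum_xw_x=0$.
Hence $E'=\sum_{x\ge4}w_xC_{(x,3,1,2)}$.
Finally, interchange the first two points of each quadruple that has a negative coefficient.
The quadruples used remain distinct.
\end{proof}

\subsection{Flexible systems}
For a symmetric matrix $M$ and a quadruple $Q=(x,y,z,w)$, put
\[
\gamma_Q(M)=M_{xz}-M_{xw}-M_{yz}+M_{yw}.
\]
Let $\sigma$ and $\tau$ be the transpositions $(x\,y)$ and $(z\,w)$.
Every pair other than the four in the support of $C_Q$ is fixed by $\sigma$ or by $\tau$.
So if $M$ has zero diagonal, then
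\begin{equation}\label{eq:trade}
M+M^{\sigma\tau}=M^\sigma+M^\tau+\gamma_Q(M)\,C_Q .
\end{equation}

\begin{de}
A system with adjacency matrices $A_1,\dots,A_d$ is \emph{flexible} if for every $i$ there is a quadruple $Q$ with $\gamma_Q(A_i)=1$ and $\gamma_Q(A_j)=0$ for all $j\ne i$.
\end{de}

\begin{lem}\label{lem:flexible}
The following systems are flexible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A single graph of type $L^\eps_m(h)$ that is neither empty nor complete, where $h\ge3$.
\item An $\eps$-system with $\eps=1$, of order $h\ge4$ and index $(m_1,\dots,m_d)$, where all $m_i\ge1$ and $\sum m_i\le h/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A$ be the adjacency matrix.
Since $|\gamma_Q(A)|\le2$, it suffices to find a quadruple with $\gamma_Q(A)$ odd.
Suppose that there is none.
Then any two triples of vertices that share two vertices span the same number of edges modulo $2$, and hence so do all triples.
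It follows that the graph or its complement is complete bipartite.
By regularity the two parts have size $h^2/2$.
The graph then has two eigenvalues on $\one^\perp$ that differ by $h^2/2$.
But this difference must be $h$, a contradiction.

(ii) The union of the graphs has degree at most $h(h-1)/2$.
Choose an edge $xz$ of $G_i$.
Then choose a third vertex $w$ that is not adjacent to $x$ in the union.
Finally choose a fourth vertex $y$ that is adjacent to neither $z$ nor $w$ in the union.
This is possible because $h^2>h(h-1)+3$.
The quadruple $(x,y,z,w)$ has the required property.
\end{proof}

\subsection{The covering result}

\begin{pro}\label{pro:cover}
Let $h\ge3$, $1\le d<h$ and $r\ge h^{34}$, and let $|X|=N=h^2$.
Consider $r$ flexible systems of $d$ graphs on $X$, among which at most $d+1$ are distinct.
Let $A_{\ell,i}$ be the adjacency matrix of the $i$-th graph in the $\ell$-th system, and let $\kappa_i$ be the common row sum of $\sum_\ell A_{\ell,i}$.

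Let $S_1,\dots,S_d$ be symmetric integer matrices with zero diagonal.
Assume that $S_i$ has constant row sum $\kappa_i$, and that its off-diagonal entries differ from one another by at most $1$.
Then there are permutations $\pi_1,\dots,\pi_r$ of $X$ such that
\[
\sum_{\ell=1}^rA_{\ell,i}^{\pi_\ell}=S_i\qquad(1\le i\le d).
\]
\end{pro}

\begin{proof}
Some system $\mathcal G$ occurs at least $r/(d+1)$ times.
Put $k=\lfloor r/(2N)\rfloor$, so that $k\ge r/(3N)$.
Since $d(d+1)\le N$, we can set aside $k$ pairs of copies of $\mathcal G$ for each $i\in\{1,\dots,d\}$, with all these pairs disjoint.
We call them the \emph{$i$-pairs}.
For each $i$ fix a quadruple $Q_i$ witnessing the flexibility of $\mathcal G$ for the index $i$, with corresponding transpositions $\sigma_i$ and $\tau_i$.

\smallskip
\noindent\emph{A random labelling.}
For each $i$-pair, first label its two members as $\mathcal G^{\sigma_i}$ and $\mathcal G^{\tau_i}$.
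Then apply one uniformly random permutation $\pi$ to both, and call $\pi(Q_i)$ the \emph{position} of the pair.
Apply a uniformly random permutation to each of the remaining systems.
All these random permutations are independent.
Let $Y_i$ be the resulting sum of the $i$-th adjacency matrices.

Each off-diagonal entry of $Y_i$ has mean $\kappa_i/(N-1)$.
It is a sum of independent terms, with values in $[0,2]$ for the pairs and in $[0,1]$ for the other systems, so its variance is at most $r/2$.
By Chebyshev's inequality, it differs from its mean by more than $N\sqrt{dr}$ with probability at most $1/(2dN^2)$.
There are fewer than $dN^2/2$ entries to consider.
Also, every off-diagonal entry of $S_i$ is within $1$ of their average $\kappa_i/(N-1)$.
Hence, with probability at least $3/4$,
\begin{equation}\label{eq:small}
|(S_i-Y_i)_{xy}|\le D:=2N\sqrt{dr}\qquad\text{for all } i,x,y .
\end{equation}

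For given $i$ and $Q$, the number of $i$-pairs in position $Q$ is binomial, with mean at least $k/N^4$.
By Chebyshev's inequality, it is less than half its mean with probability at most $4N^4/k$.
There are at most $dN^4$ choices of $(i,Q)$, and $k\ge8dN^8$.
Hence, with probability at least $1/2$,
\begin{equation}\label{eq:many}
\text{for all $i$ and $Q$, at least $\frac{k}{2N^4}$ of the $i$-pairs are in position $Q$.}
\end{equation}
Fix a labelling that satisfies both \eqref{eq:small} and \eqref{eq:many}.

\smallskip
\noindent\emph{Correcting the error.}
The matrix $S_i-Y_i$ has zero diagonal and zero row sums.
By Lemma~\ref{lem:quadrangles}, it equals $\sum_Qc_{i,Q}C_Q$ for integers $0\le c_{i,Q}\le ND$.
Since $r\ge h^{34}\ge144dN^{14}$, we have
\[
ND=2N^2\sqrt{dr}\le\frac{r}{6N^5}\le\frac{k}{2N^4}.
\]
So we can select $c_{i,Q}$ of the $i$-pairs in position $Q$, for all $i$ and $Q$.
In each selected pair, replace $\mathcal G^{\sigma_i}$ and $\mathcal G^{\tau_i}$ by $\mathcal G$ and $\mathcal G^{\sigma_i\tau_i}$, keeping the permutation $\pi$.
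By \eqref{eq:trade}, this adds $C_Q$ to $Y_i$ and leaves $Y_j$ unchanged for $j\ne i$.
After all the replacements, $Y_i=S_i$ for every $i$.
\end{proof}

\section{Lifted graphs}\label{sec:lift}

\subsection{The construction}
Let $X$ be a set of $h^2$ points, and let $\Omega$ and $R_0,\dots,R_q$ be as in Section~\ref{sec:plane}.

\begin{de}[Lifted graph]\label{def:lift}
Let $B$ be the adjacency matrix of a graph on $X$.
Let $T_0,\dots,T_q$ be symmetric $01$-matrices indexed by $X$, with arbitrary diagonals.
The \emph{lifted graph} with \emph{base} $B$ is the graph on $X\times\Omega$ with adjacency matrix
\[
A=B\otimes I+\sum_{\ell=0}^qT_\ell\otimes R_\ell .
\]
\end{de}

The matrices $I,R_0,\dots,R_q$ have disjoint supports, and $B$ and the $R_\ell$ have zero diagonal.
So $A$ is indeed the adjacency matrix of a simple graph.
Each fibre $X\times\{\omega\}$ induces a copy of the base.

Call a matrix $T$ \emph{$m$-admissible} if one of the following holds:
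\begin{enumerate}[label=(\alph*)]
\item $T$ is the adjacency matrix of a graph of type $L^\eps_m(h)$;
\item $T-I$ is the adjacency matrix of a graph of type $L^\eps_{m+\eps}(h)$.
\end{enumerate}

\begin{lem}\label{lem:admissible}
If $T$ is $m$-admissible, then every eigenvalue of $T-\frac mhJ$ is $\eps(h-m)$ or $-\eps m$.
\end{lem}

\begin{proof}
In both cases the eigenvalues of $T$ on $\one^\perp$ are among these two numbers.
On $\one$, the eigenvalue of $T-\frac mhJ$ is $m(h-\eps)-mh=-\eps m$ in case (a).
In case (b) it is $(m+\eps)(h-\eps)+1-mh=\eps(h-m)$.
\end{proof}

\subsection{The spectrum}

\begin{pro}\label{pro:spectrum}
Let the base $B$ have type $L^\eps_{m'}(h)$, and let $T_0,\dots,T_q$ be $m$-admissible.
Put $\lambda=qm/h$ and $j=\eps(m-m')$, and assume that
\begin{equation}\label{eq:cover}
\sum_{\ell=0}^qT_\ell=B+\lambda J-jI .
\end{equation}
Then the lifted graph has type $L^\eps_t(n)$, where $n=qh$ and $t=(q-1)m+m'$.
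\end{pro}

\begin{proof}
On $\mathbb R^X\otimes U_\ell$, the matrix $A$ acts through its first factor as
\[
B+qT_\ell-\sum_{\ell'}T_{\ell'}=q\Bigl(T_\ell-\frac mhJ\Bigr)+jI .
\]
By Lemma~\ref{lem:admissible}, the eigenvalues of this matrix are among
\[
q\eps(h-m)+j=\eps(n-t)\qquad\text{and}\qquad -q\eps m+j=-\eps t .
\]

On $\mathbb R^X\otimes\langle\one\rangle$, the matrix $A$ acts as
\[
B+(q-1)\sum_\ell T_\ell=qB+(q-1)\lambda J-(q-1)jI .
\]
On $\one^\perp$, the eigenvalues of this matrix are among
\[
q\eps(h-m')-(q-1)j=\eps(n-t)\qquad\text{and}\qquad -q\eps m'-(q-1)j=-\eps t .
\]
Its eigenvalue on $\one$ is
\[
qm'(h-\eps)+(q-1)qmh-(q-1)\eps(m-m')=t(n-\eps).
\]
These subspaces span the whole space, and the result follows.
\end{proof}

\subsection{The lifting theorem}
Let $e_1,\dots,e_d$ be the unit vectors of $\mathbb Z^d$, and put $e_0=0$.

\begin{thm}\label{thm:lift}
Let $h\ge3$, and let $\mathbf m=(m_1,\dots,m_d)$ be a vector of positive integers with $\sum m_i<h$.
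Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $s\in\{0,1,\dots,d\}$ there is a flexible $\eps$-system $\mathcal G_s$ of order $h$ and index $\mathbf m+\eps e_s$.
\item There is an $\eps$-system of order $h$ and index $\mathbf m'=(m'_1,\dots,m'_d)$, whose graphs may be empty or complete.
\item The integer $q\ge h^{34}$ is a prime power, and $h$ divides $qm_i$ for every $i$.
\end{enumerate}
Then there is an $\eps$-system of order $qh$ and index $(q-1)\mathbf m+\mathbf m'$.
\end{thm}

\begin{proof}
Place all the given systems on one set $X$, and let $B_1,\dots,B_d$ be the adjacency matrices of the system in (ii).
Define the integers
\[
\lambda_i=\frac{qm_i}{h},\qquad j_i=\eps(m_i-m'_i),\qquad b_i=\lambda_i-j_i .
\]
We have $|j_i|\le h$, $d<h$ and $q/h\ge h^2$.
Hence $b_i\ge0$, and $\sum b_i\le q-q/h+dh\le q$.
So we can assign a type $s(\ell)\in\{0,\dots,d\}$ to each $\ell\in\{0,\dots,q\}$ in such a way that each $i\ge1$ is used exactly $b_i$ times.

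We apply Proposition~\ref{pro:cover} to the $q+1$ systems $\mathcal G_{s(\ell)}$ and the matrices
\[
S_i=B_i+\lambda_i(J-I).
\]
The off-diagonal entries of $S_i$ are $\lambda_i$ or $\lambda_i+1$.
The degrees of the $i$-th graphs of the systems add up to
\[
(h-\eps)\bigl((q+1)m_i+\eps b_i\bigr)=(h-\eps)\bigl(m'_i+\lambda_i(h+\eps)\bigr)=m'_i(h-\eps)+\lambda_i(h^2-1),
\]
which is the row sum of $S_i$.
We therefore obtain relabelled copies of the systems whose adjacency matrices $A_{\ell,i}$ satisfy $\sum_\ell A_{\ell,i}=S_i$ for all $i$.

Put $T_{\ell,i}=A_{\ell,i}+I$ if $s(\ell)=i$, and $T_{\ell,i}=A_{\ell,i}$ otherwise.
Each $T_{\ell,i}$ is $m_i$-admissible, and
\[
\sum_\ell T_{\ell,i}=S_i+b_iI=B_i+\lambda_iJ-j_iI .
\]
By Proposition~\ref{pro:spectrum}, the lifted graph of $B_i$ and $T_{0,i},\dots,T_{q,i}$ has type $L^\eps_{t_i}(qh)$ with $t_i=(q-1)m_i+m'_i$.
For each $\ell$ the matrices $T_{\ell,1},\dots,T_{\ell,d}$ have disjoint supports, and so do $B_1,\dots,B_d$.
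Hence the $d$ lifted graphs are pairwise edge-disjoint.
\end{proof}

For $d=1$, flexibility is automatic by Lemma~\ref{lem:flexible}(i), and the theorem takes the following form.

\begin{cor}\label{cor:single}
Let $h\ge3$ and $1\le m<h$.
Assume that there are graphs of types $L^\eps_m(h)$ and $L^\eps_{m+\eps}(h)$, neither of them empty or complete, and a graph of type $L^\eps_{m'}(h)$.
Then a graph of type $L^\eps_{(q-1)m+m'}(qh)$ exists for every prime power $q\ge h^{34}$ such that $h$ divides $qm$.
\end{cor}

\section{Applications}\label{sec:appl}

\subsection{Pseudo-net graphs and amorphic schemes}
We first use nets of bounded degree as ingredients.

\begin{thm}\label{thm:amorphic}
Let $u\ge1$ and $c_1,\dots,c_d$ be integers, and let $p$ be a prime.
For every sufficiently large $b$, and every $a$ that is sufficiently large in terms of $b$, the following holds with $n=up^a$.
There is an amorphic association scheme on $n^2$ points with $d+1$ classes, whose first $d$ classes are strongly regular graphs with parameters
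\[
L_{t_i}(n),\qquad t_i=\frac n{p^b}+c_i\qquad(1\le i\le d).
\]
\end{thm}

\begin{proof}
Fix $k\ge0$ such that $m=up^k$ is at least $\max|c_i|$, and put $h=mp^b$.
By Theorem~\ref{thm:mols}, for all sufficiently large $b$ we have $\nu(h)\ge2dm+1$ and $dm+1\le h/2$.
Put
\[
\mathbf m=(m,\dots,m),\qquad \mathbf m'=(m+c_1,\dots,m+c_d).
\]
Grouping the parallel classes of a net of order $h$ gives $1$-systems of index $\mathbf m'$ and of each index $\mathbf m+e_s$.
The latter are flexible by Lemma~\ref{lem:flexible}(ii).

Let $a$ be so large that $q=p^{a-k-b}$ is at least $h^{34}$.
Then $qm/h=q/p^b$ is an integer, and $qh=n$.
Theorem~\ref{thm:lift} gives a $1$-system of order $n$ whose $i$-th index is $qm+c_i=n/p^b+c_i$.
These indices are positive, and their sum is at most $(q+1)dm\le n$.
Now apply Lemma~\ref{lem:amorphic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is the case $d=1$ of Theorem~\ref{thm:amorphic}.
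\end{proof}

\begin{cor}\label{cor:congruence}
For all integers $k\ge1$, $n_0$ and $t_0$ there is a $\delta>0$ with the following property.
For infinitely many $n\equiv n_0\pmod k$ there is a strongly regular graph with parameters $L_t(n)$, where $t\equiv t_0\pmod k$ and $\delta n\le t\le n/3$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with a prime $p\equiv1\pmod k$, a positive $u\equiv n_0\pmod k$, the offset $c=t_0-u$, and a large $b$ with $p^b\ge4$.
Take $\delta=1/(2p^b)$.
\end{proof}

The next corollary allows $u$ to grow with $n$.

\begin{cor}\label{cor:quant}
For every $\eta>0$ there is a constant $C$ with the following property.
If $n=up^a$, where $p$ is prime and $p^a\ge(pu)^C$, then there is a strongly regular graph with parameters $L_t(n)$ for some $t$ with $n^{1-\eta}\le t\le n/3$.
\end{cor}

\begin{proof}
Let $b$ be the least positive integer such that $h=up^b$ is at least $h_0(3u)^{15}$.
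Then $p^b\ge3$, and $\nu(h)\ge u+1$ by Theorem~\ref{thm:mols}.
Since $pu\ge2$, we also have $h\le(pu)^{C_0}$ for an absolute constant $C_0$.
Put $C=C_0\max\{35,1/\eta\}$.
Then $q=p^{a-b}\ge h^{34}$ and $h\le n^\eta$.
Corollary~\ref{cor:single} with $m=m'=u$ gives the index $t=n/p^b$, which lies between $n/h$ and $n/3$.
\end{proof}

For $u=2$ the only ingredient needed is a Latin square.

\begin{cor}\label{cor:twice}
Let $p$ be an odd prime, and let $n=2p^a$ with $p^{a-1}\ge(2p)^{34}$.
Then there are strongly regular graphs with parameters $L_t(n)$ for $t=n/p+c$ and $-2\le c\le1$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:single} with $h=2p$, $m=2$, $m'=2+c$ and $q=p^{a-1}$, using a net of degree $3$.
\end{proof}

If $p\equiv3\pmod4$ and $a$ is odd, then the Bruck--Ryser theorem \cite{BR} excludes a projective plane of this order $n$.
For $p=3$, the corollary gives graphs of edge density close to $1/3$ in orders $n=2\cdot3^a$.

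\subsection{Negative Latin square graphs}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\eps\in\{1,-1\}$, $h=2g$ and $m=g$.
Lemma~\ref{lem:hadamard} gives graphs of types $L^\eps_m(h)$ and $L^\eps_{m+\eps}(h)$.
As $g\ge2$, neither is empty or complete.
Since $q$ is even, $h$ divides $qm$.
Corollary~\ref{cor:single}, with the empty graph as base, gives a graph of order $n=2gq$ and index $(q-1)g=n/2-g$.
For the last assertion, take $g=2^ku$ with $k$ large, using Theorem~\ref{thm:seberry}.
\end{proof}

Other bases give further parameter sets.
For $\eps=1$, a net as base gives every index $n/2-g+m'$ with $0\le m'\le\nu(2g)$.

For $\eps=-1$, take $h=10$ and $m=5$.
A strongly regular graph with parameters $(100,44,18,20)$ exists \cite{JK}.
It has type $L^{-1}_4(10)$, and its complement has type $L^{-1}_5(10)$.
The Higman--Sims graph has type $L^{-1}_2(10)$, so it can serve as the base.
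Corollary~\ref{cor:single} then gives a strongly regular graph with parameters $NL_{5q-3}(10q)$ for every power of two $q\ge10^{34}$.
Its vertex set is partitioned into induced copies of the Higman--Sims graph.

\section{Concluding remarks}\label{sec:concl}

The construction uses a plane of order $q$, but no plane of order $h$.
On the factor of order $h$ it needs only the two graphs of consecutive index, a base, and the freedom to relabel them.
This is why the cofactor $u$ is arbitrary.
The offset comes from the base: in \eqref{eq:cover}, the difference between $m$ and $m'$ is balanced by the number of directions that carry loops.

The new parameter sets also give new spectra in the setting of \cite{DGK}.
The $2$-clique extension of a graph of type $L^1_t(n)$ with $2\le t<n$ is co-edge-regular, with the four distinct eigenvalues
\[
2t(n-1)+1,\qquad 2(n-t)+1,\qquad -1,\qquad 1-2t .
\]
The twisting of \cite{DGK} uses the lines of a net, so it does not apply directly to our graphs.
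We make no claim that these graphs come from nets, and we obtain no new orthogonal Latin squares.

Two limitations remain.
First, the bound $q\ge h^{34}$ has not been optimized, and the graphs are far beyond the range of existing tables.
For a particular small $q$, Proposition~\ref{pro:spectrum} reduces existence to the finite covering problem \eqref{eq:cover}.
Second, a lift changes the ratio $t/n$ only by $O(1/q)$.
For general $u$ we therefore reach only ratios close to $0$, $1/2$ or $1$, and for negative Latin square parameters only ratios close to $1/2$.

We leave the natural strengthening of Theorem~\ref{thm:main} open.
Let $u$, $p$ and $c$ be given, and let $\rho\in(0,1)$ be a fraction whose denominator is a power of $p$.
Does $L_{\rho n+c}(n)$ exist for $n=up^a$ and all large $a$?
By Corollary~\ref{cor:single}, it would suffice to find one order $h=up^b$, with $\rho h$ an integer, at which the indices $\rho h$, $\rho h+1$ and $\rho h+c$ all occur.

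\begin{thebibliography}{99}

\bibitem{Beth} T. Beth, Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren, \emph{Abh. Math. Sem. Univ. Hamburg} 53 (1983), 284--288.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Bruck} R. H. Bruck, Finite nets II. Uniqueness and imbedding, \emph{Pacific J. Math.} 13 (1963), 421--457.

\bibitem{BR} R. H. Bruck and H. J. Ryser, The nonexistence of certain finite projective planes, \emph{Canad. J. Math.} 1 (1949), 88--93.

\bibitem{CES} S. Chowla, P. Erd\H{o}s and E. G. Straus, On the maximal number of pairwise orthogonal Latin squares of a given order, \emph{Canad. J. Math.} 12 (1960), 204--208.

\bibitem{vD03} E. R. van Dam, Strongly regular decompositions of the complete graph, \emph{J. Algebraic Combin.} 17 (2003), 181--201.

\bibitem{DGK} E. R. van Dam, H.-J. Ge and J. H. Koolen, Co-edge-regular graphs with four eigenvalues and unbounded coherent rank, arXiv:2606.19981, 2026.

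\bibitem{vDM} E. R. van Dam and M. Muzychuk, Some implications on amorphic association schemes, \emph{J. Combin. Theory Ser. A} 117 (2010), 111--127.

\bibitem{FDF} D. G. Fon-Der-Flaass, New prolific constructions of strongly regular graphs, \emph{Adv. Geom.} 2 (2002), 301--306.

\bibitem{GS} J.-M. Goethals and J. J. Seidel, Strongly regular graphs derived from combinatorial designs, \emph{Canad. J. Math.} 22 (1970), 597--614.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{JK} L. K. J{\o}rgensen and M. Klin, Switching of edges in strongly regular graphs. I. A family of partial difference sets on 100 vertices, \emph{Electron. J. Combin.} 10 (2003), R17.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.

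\bibitem{Mesner} D. M. Mesner, A new family of partially balanced incomplete block designs with some Latin square design properties, \emph{Ann. Math. Statist.} 38 (1967), 571--581.

\bibitem{Muz} M. Muzychuk, A generalization of Wallis--Fon-Der-Flaass construction of strongly regular graphs, \emph{J. Algebraic Combin.} 25 (2007), 169--187.

\bibitem{Pas} D. V. Pasechnik, Skew-symmetric association schemes with two classes and strongly regular graphs of type $L_{2n-1}(4n-1)$, \emph{Acta Appl. Math.} 29 (1992), 129--138.

\bibitem{Pol} J. Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, \emph{J. Combin. Theory Ser. A} 117 (2010), 1027--1036.

\bibitem{PDS} J. Polhill, J. A. Davis and K. Smith, A new product construction for partial difference sets, \emph{Des. Codes Cryptogr.} 68 (2013), 155--161.

\bibitem{Seb} J. Seberry Wallis, On the existence of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 21 (1976), 188--195.

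\bibitem{Wallis} W. D. Wallis, Construction of strongly regular graphs using affine designs, \emph{Bull. Austral. Math. Soc.} 4 (1971), 41--49.

\bibitem{Wilson} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.

\bibitem{WW} R. M. Wilson and T. W. H. Wong, Diagonal forms of incidence matrices associated with $t$-uniform hypergraphs, \emph{European J. Combin.} 35 (2014), 490--508.

\end{thebibliography}
\end{document}
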